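# A short proof of the reverse Berezin–Li–Yau and Kröger inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrell, Provenzano and Stubbe proved that the Berezin–Li–Yau and Kröger inequalities can be reversed at the cost of a boundary term of the correct order. The difficult half, for Neumann eigenvalues, rested on pointwise bounds for the spectral function, obtained from a Fourier Tauberian theorem and a boundary maximum principle. We give a short proof that needs no pointwise bound. It uses the Li–Yau argument twice, together with the concavity of $\operatorname{dist}(x,F)^2-|x|^2$. It gives a smaller constant in every dimension and applies to every bounded union of balls of a fixed radius, with no smoothness assumption. The Dirichlet half is also proved.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded and open. Let $\lambda_1\le\lambda_2\le\cdots$ and $0=\mu_1\le\mu_2\le\cdots$ be its Dirichlet and Neumann eigenvalues, with real orthonormal eigenfunctions $u_j$ and $v_j$. Put
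$$
\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega),\qquad \omega_h=\{x\in\Omega:\delta(x)\le h\}.
$$
With $B$ the unit ball, put
$$
C_d=4\pi^2|B|^{-2/d},\qquad L_d=\frac{2}{d+2}\,C_d^{-d/2},\qquad z_k=C_d\Big(\frac{k}{|\Omega|}\Big)^{2/d},
$$
so that
$$
(2\pi)^{-d}\int_{\mathbb R^d}(z-|\xi|^2)_+\,d\xi=L_d\,z_+^{1+d/2}.\tag{1}
$$

### Known results

Berezin [B], Li and Yau [LY], and Kröger [K1] proved that
$$
\sum_j(z-\lambda_j)_+\le L_d|\Omega|z^{1+d/2}\le\sum_j(z-\mu_j)_+ .
$$
Kröger [K2] obtained bounds in the opposite directions, with implicit constants. Harrell, Provenzano and Stubbe [HPS] obtained explicit ones, whose second term is a dimensional constant times $|\partial\Omega|z^{(d+1)/2}$.

The Dirichlet half of their result [HPS, Theorems 2.1 and 2.23] is a test-function argument. The difficulty lies in the Neumann half [HPS, Theorem 3.7], which concerns $C^2$ domains. They give two proofs of it. Both rest on the estimate
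$$
\sum_{\mu_j\le z}v_j(x)^2\le c_d\,z^{d/2}\quad\text{up to the boundary}.\tag{2}
$$
In the interior, (2) comes from Safarov's bound [Sa], which uses the wave equation and a Fourier Tauberian theorem. Near the boundary, it comes from adapting the maximum principle of Sogge [So] and Xu [X] in normal coordinates.

One can also derive a bound like (2) from a Sobolev extension operator and Neumann heat kernel estimates (see [D] and [FL, Section 2]). Its constant then depends on $\Omega$, whereas the theorem requires a dimensional constant.

Frank and Larson [FL] have since proved two-term asymptotics with the exact second coefficient on Lipschitz domains, and uniform two-term estimates on convex domains. Their proofs use heat kernel bounds and Tauberian theorems. Neither [HPS] nor this paper obtains the exact second coefficient.

### Results

**Theorem 1.** *Let $\Omega$ be a bounded union of open balls of radius $r$, and let $K_d=\frac{2}{d+2}(2d+5)^{d+2}$. Then for all $z\ge r^{-2}$,*
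$$
\sum_j(z-\mu_j)_+\le L_d\,z^{1+d/2}\Big(|\Omega|+K_d\,|\omega_{1/\sqrt z}|\Big).\tag{3}
$$

Such a set may have reentrant corners or slits. It satisfies the cone condition, so its Neumann spectrum is discrete by the Rellich–Kondrachov theorem.

For a $C^2$ domain, let $\bar h>0$ be the supremum of those $h$ for which every point of $\omega_h$ has a unique nearest boundary point. Let $\mathcal H$ be the average of the principal curvatures of $\partial\Omega$. In the form used in [HPS], Theorem 1 gives the following.

**Corollary 2.** *Let $\Omega$ be a bounded $C^2$ domain and let $c\ge c_d^*:=\frac12L_dK_d$. Put*
$$
\mathcal R(z)=2c\,z^{1+d/2}\big(|\omega_{h(z)}|-h(z)|\partial\Omega|\big),\qquad h(z)=\frac{\pi}{2\sqrt z}.
$$
*Then, for $z\ge\bar h^{-2}$ and $k\ge C_d^{-d/2}|\Omega|\bar h^{-d}$,*
$$
\sum_j(z-\mu_j)_+\le L_d|\Omega|z^{1+d/2}+\pi c\,|\partial\Omega|z^{(d+1)/2}+\mathcal R(z),\tag{4}
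$$
$$
\frac1k\sum_{j=1}^k\mu_j\ge\frac{d}{d+2}z_k-\pi c\,C_d^{(d+1)/2}\frac{|\partial\Omega|}{|\Omega|}\Big(\frac k{|\Omega|}\Big)^{1/d}-\frac{\mathcal R(z_k)}k.\tag{5}
$$
*Moreover,*
$$
\lim_{z\to\infty}\frac{\mathcal R(z)}{z^{d/2}}
=\frac{|\Omega|}{C_d^{d/2}}\lim_{k\to\infty}\frac{\mathcal R(z_k)}k
=-\frac{\pi^2(d-1)c}{4}\int_{\partial\Omega}\mathcal H\,d\sigma .\tag{6}
$$

This contains every assertion of [HPS, Theorem 3.7], without the additional curvature conditions on $z$ and $k$ imposed there. The constant $c_d^*$ is smaller than theirs by a factor of at least $d(d+2)/2$ (Section 3).

### What is new

The main contribution is the proof of Theorem 1, given in full in Section 2. It bypasses (2) altogether.

The Li–Yau argument with a cutoff gives the Weyl term, plus an error controlled by the total mass of the eigenfunctions in a boundary layer. *The same argument, at a higher energy, also bounds this mass*, provided each eigenfunction keeps half of its mass in the layer away from a thinner layer. That last fact is an integration by parts.

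The proof uses no wave or heat equation, Tauberian theorem, maximum principle, elliptic regularity, extension operator or boundary coordinates. The weaker hypotheses and the smaller constant are by-products.

Section 4 proves the Dirichlet half in a few lines. There I claim no new idea.

## 2. Proof of Theorem 1

We use two routine facts.

- The distance $s$ to a nonempty closed set $F$ is Lipschitz, with $|\nabla s|=1$ a.e. off $F$ and $\nabla s=0$ a.e. on $F$. Its level sets $\{s=t\}$, $t>0$, are null.
- If $\phi\ge0$ is Lipschitz on $\mathbb R^d$ and vanishes outside $\Omega$, and $v\in H^1(\Omega)$, then the extensions by zero satisfy $\phi v\in H^1(\mathbb R^d)$ and $\phi v^2\in W^{1,1}(\mathbb R^d)$. To see this, approximate $\phi$ by $(\phi-\varepsilon)_+$.

Let $v$ be a Neumann eigenfunction with eigenvalue $\mu$, and let $g$ be Lipschitz. Testing the weak eigenvalue equation with $gv$ gives
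$$
\int_\Omega g|\nabla v|^2+\frac12\int_\Omega\nabla g\cdot\nabla(v^2)=\mu\int_\Omega gv^2.\tag{7}
$$

### Two elementary inequalities

The first is the argument of [LY] with a cutoff, as in [HPS, Appendix A.1].

**Lemma 3.** *Let $\phi\ge0$ be Lipschitz on $\mathbb R^d$ and vanish outside $\Omega$. For every $Z>0$ and every finite set $J$ of indices,*
$$
\sum_{j\in J}\int_\Omega\big[(Z-\mu_j)\phi^2-|\nabla\phi|^2\big]v_j^2\le L_dZ^{1+d/2}\int_\Omega\phi^2.\tag{8}
$$

*Proof.* By (7) with $g=\phi^2$, we have $\int|\nabla(\phi v_j)|^2=\int(\mu_j\phi^2+|\nabla\phi|^2)v_j^2$. So, with the unitary Fourier transform, the left side of (8) equals
$$
\int_{\mathbb R^d}(Z-|\xi|^2)\sum_{j\in J}|\widehat{\phi v_j}(\xi)|^2\,d\xi .
$$
By Bessel's inequality for the function $\phi e^{i\xi\cdot x}$, the sum is at most $(2\pi)^{-d}\int\phi^2$. Now use (1). ∎

The second is the classical semiconcavity of the squared distance (see [CS]).

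**Lemma 4.** *Let $s$ be the distance to a nonempty closed set $F$. If $0\le f\in W^{1,1}(\mathbb R^d)$ has compact support, then*
$$
-\int s\,\nabla s\cdot\nabla f\le d\int f.\tag{9}
$$

*Proof.* The function $s(x)^2-|x|^2=\inf_{y\in F}(|y|^2-2x\cdot y)$ is concave. Hence $\Delta(s^2/2)\le d$ in the sense of distributions. This is (9) for smooth $f$, and mollification gives the general case. ∎

### Setup

Replacing $\Omega$ by $\sqrt z\,\Omega$, we may assume that $z=1$ and $r\ge1$. Then $\Omega$ is a union of open unit balls. Put
$$
A=\{\delta\ge1\},\qquad\psi=\operatorname{dist}(\cdot,A).
$$
Since $A$ is the set of centres of the unit balls contained in $\Omega$, the hypothesis says exactly that $\Omega=\{\psi<1\}$.

Let $n=2d+4$. Define a boundary layer $S$ and a thinner layer $T\subset S$ by
$$
S=\Omega\setminus A=\{0<\psi<1\}\subset\omega_1,\qquad T=\{1-\tfrac1n<\psi<1\}.
$$
Finally, put
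$$
J=\{j:\mu_j<1\},\qquad M=\sum_{j\in J}\int_Sv_j^2 .
$$

### Step 1. Reduction to the mass in the layer

Apply (8) with $Z=1$ and $\phi=(1-\psi)_+$. The bracket equals $1-\mu_j$ on $A$. On $S$ it is at least $-1$, hence at least $(1-\mu_j)-2$. Therefore
$$
\sum_j(1-\mu_j)_+\le L_d|\Omega|+2M.\tag{10}
$$

### Step 2. At most half of the mass in $S$ lies in $T$

Let $v=v_j$ with $j\in J$. We claim that
$$
\int_Tv^2\le\frac12\int_Sv^2.\tag{11}
$$

Let $\eta$ be the tent function supported on $[0,1]$ with peak $\eta(1-\frac1n)=1$. Then $-t\eta'(t)\ge-1$ on $(0,1-\frac1n)$, and $-t\eta'(t)\ge n-1$ on $(1-\frac1n,1)$. Put
$$
g(x)=\int_0^{\psi(x)}t\,\eta(t)\,dt .
$$
On $\Omega$ we have $\nabla g=\eta(\psi)\psi\nabla\psi$ and $0\le g\le\frac12\mathbf 1_S$.

Apply (9) with $s=\psi$ and $f=\eta(\psi)v^2$, and then apply (7):
$$
\begin{aligned}
n\int_Tv^2-\int_Sv^2&\le-\int_S\psi\,\eta'(\psi)\,v^2\\
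&\le d\int_S\eta(\psi)v^2+\int_\Omega\nabla g\cdot\nabla(v^2)\\
&\le d\int_Sv^2+2\mu_j\int_\Omega gv^2\;\le\;(d+1)\int_Sv^2 .
\end{aligned}
$$
Since $n=2(d+2)$, this is (11).

### Step 3. The mass in the layer

Apply (8) again, now with $Z=(n+1)^2$ and the Lipschitz function
$$
\phi=\min\big\{n(1-\psi)_+,\ \max(1,\delta)^{-d-1}\big\}.
$$
Since $Z-\mu_j\ge n^2+2n$, the bracket in (8) is bounded below as follows.

- On $T$ we have $|\nabla\phi|=n$, so the bracket is at least $-n^2$.
- On $S\setminus T$ we have $\phi=1$, so it is at least $n^2+2n$.
- On $A$ we have $\phi=\delta^{-d-1}$ and $|\nabla\phi|\le(d+1)\phi\le n\phi$, so it is nonnegative.

By (11), the $j$-th term of (8) is therefore at least $n\int_Sv_j^2$. Hence
$$
nM\le L_d(n+1)^{d+2}\int_\Omega\phi^2.\tag{12}
$$

To bound the last integral, apply (9) with $s=\delta$ and $f=\min\{\delta,\delta^{-2d-1}\}$, where $f=0$ outside $\Omega$. It reads
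$$
(2d+1)\int_Af-\int_Sf\le d\int_Af+d\int_Sf .
$$
Thus $\int_Af\le\int_Sf\le|S|$. Since $\phi^2\le f$ on $A$ and $\phi\le1$ on $S$, we get $\int_\Omega\phi^2\le2|S|$.

Now (12) gives
$$
2M\le\frac4n(n+1)^{d+2}L_d|S|=K_dL_d|S| .
$$
Inserting this in (10) proves Theorem 1. ∎

## 3. The statement for $C^2$ domains

This section only translates Theorem 1 into the notation of [HPS].

*Proof of Corollary 2.* We first recall why $\Omega$ is a union of open balls of radius $\bar h$. A point with $\delta\ge\bar h$ is the centre of such a ball. On $U=\{0<\delta<\bar h\}$ the nearest boundary point is unique, so $\delta\in C^1(U)$ and $|\nabla\delta|=1$ there [F, Theorem 4.8].

Given $x\in U$, Peano's theorem provides a maximal solution of $\gamma'=\nabla\delta(\gamma)$ in $U$ with $\gamma(0)=x$. It has unit speed and satisfies $\delta(\gamma(t))=\delta(x)+t$. It therefore continues until time $\bar h-\delta(x)$, when it tends to a point $a$ with $\delta(a)=\bar h$ and $|a-x|<\bar h$. Thus $x\in B(a,\bar h)\subset\Omega$.

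So (3) holds for $z\ge\bar h^{-2}$. Since $1/\sqrt z\le h(z)$ and $L_dK_d\le2c$, its error term is at most
$$
2c\,z^{1+d/2}|\omega_{h(z)}|=\pi c\,|\partial\Omega|z^{(d+1)/2}+\mathcal R(z).
$$
This proves (4).

The condition on $k$ says that $z_k\ge\bar h^{-2}$. To obtain (5), insert (4) into
$$
\sum_{j=1}^k\mu_j\ge kz_k-\sum_j(z_k-\mu_j)_+
$$
and use $z_k^{d/2}=C_d^{d/2}k/|\Omega|$.

Finally, (6) follows from the standard formula for the volume of a thin layer in terms of the principal curvatures $\kappa_i$:
$$
|\omega_h|=\int_{\partial\Omega}\int_0^h\prod_{i=1}^{d-1}(1-t\kappa_i)\,dt\,d\sigma
=h|\partial\Omega|-\frac{d-1}2h^2\int_{\partial\Omega}\mathcal H\,d\sigma+O(h^3).\qquad∎
$$

**Comparison of constants.** With $b=3^{1/(d+1)}(d+2)$, the constant in the proof of [HPS, Theorem 3.7] is
$$
c_d=4|B|\Big((2\pi)^{-d}+d\,b\,\pi^{-d-1}\big(b+\tfrac12\big)^{d-1}(2b+\pi)\Big).
$$
Hence
$$
c_d\ge8d\,|B|\,\pi^{-d-1}b^{d+1}=\frac{3d}{\pi}(2d+4)^{d+2}L_d,
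$$
whereas
$$
c_d^*=\frac{(2d+5)^{d+2}}{d+2}L_d\le\frac{\sqrt e}{d+2}(2d+4)^{d+2}L_d .
$$
Since $\pi\sqrt e<6$, we get $c_d^*\le\frac{2}{d(d+2)}c_d$. For example, $c_2^*\approx65$ and $c_2\approx431$.

In particular, Corollary 2 holds with $c=c_d$. Since $c_d\ge C_d^{-d/2}$, it also covers their range of $k$, which requires $k\ge c_d|\Omega|\bar h^{-d}$.

## 4. The Dirichlet half

We use the test functions of [HPS]. Jensen's inequality replaces the averaged variational principle, in the manner of Berezin [B] and Laptev [L].

**Theorem 5** ([HPS, Theorems 2.1 and 2.23]). *Let $\Omega$ be bounded and open, and let $0\ne\phi\in H^1_0(\Omega)\cap L^\infty(\Omega)$. Put $E=\|\nabla\phi\|_2^2/\|\phi\|_2^2$ and $V=\|\phi\|_2^2/\|\phi\|_\infty^2$. For all $z>0$ and $k\ge1$,*
$$
\sum_j(z-\lambda_j)_+\|\phi u_j\|_2^2\ge L_d\|\phi\|_2^2\,(z-E)_+^{1+d/2},\tag{13}
$$
$$
\frac1k\sum_{j=1}^k\lambda_j\le E+\frac d{d+2}C_d\Big(\frac kV\Big)^{2/d}.\tag{14}
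$$
*Moreover, with $h=\sqrt{(d+2)/(2z_k)}$,*
$$
\frac1k\sum_{j=1}^k\lambda_j\le\frac d{d+2}z_k+\frac2{h^2}\,\frac{|\omega_h|}{|\Omega|-|\omega_h|},\tag{15}
$$
*where the last term is $+\infty$ if its denominator vanishes. If $|\omega_t|/t\to|\partial\Omega|<\infty$ as $t\to0$, that term equals*
$$
2\Big(\frac{2C_d}{d+2}\Big)^{1/2}\frac{|\partial\Omega|}{|\Omega|}\Big(\frac k{|\Omega|}\Big)^{1/d}+o(k^{1/d}).
$$

*Proof.* Replacing $\phi$ by $|\phi|$ does not increase $E$, so assume $\phi$ is real. The numbers $p_j(\xi)=|\langle\phi e^{i\xi\cdot x},u_j\rangle|^2/\|\phi\|_2^2$ satisfy $\sum_jp_j=1$ and $\sum_j\lambda_jp_j=E+|\xi|^2$. By Jensen's inequality,
$$
\sum_j(z-\lambda_j)_+\,p_j(\xi)\ge(z-E-|\xi|^2)_+ .
$$
Integrating in $\xi$, with Plancherel's theorem and (1), gives (13).

Take $z=\lambda_k$ in (13), and bound the convex function $t\mapsto L_dVt_+^{1+d/2}$ below by its tangent at $w=C_d(k/V)^{2/d}$:
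$$
k\lambda_k-\sum_{j=1}^k\lambda_j\ge L_dV(\lambda_k-E)_+^{1+d/2}\ge k(\lambda_k-E)-\frac d{d+2}kw .
$$
This is (14).

For (15), assume $\theta=|\omega_h|/(|\Omega|-|\omega_h|)$ is finite and take $\phi=\min\{1,\delta/h\}$. Then $E\le\theta/h^2$ and $(|\Omega|/V)^{2/d}\le(1+\theta)^{2/d}\le1+2\theta/d$, so (14) gives (15). The last assertion follows from $\theta=h|\partial\Omega|/|\Omega|+o(h)$. ∎
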